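\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iss}{\mathtt{iss}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Topological and homological smoothness of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be the dimension vector of a simple representation of a deformed preprojective algebra. L.~Le Bruyn proved that the corresponding quotient variety is a coadjoint orbit of the necklace Lie algebra exactly when it is smooth, and exactly when the trace algebra is smooth in the sense of C.~Procesi. We weaken these conditions and determine all the new cases, for every quiver, parameter and dimension vector. The variety is an integral homology manifold if and only if it is a product of coadjoint orbits and copies of the Kleinian surface $E_8$. It is then a topological manifold, unless it is that surface itself. The trace algebra has finite global dimension precisely on its Procesi smooth locus and along two explicit kinds of strata of codimension two.
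\end{abstract}

\maketitle

\section{Introduction.}

V.~Ginzburg \cite{Gi} and R.~Bocklandt and L.~Le Bruyn \cite{BLB} realized certain quiver varieties as coadjoint orbits of an infinite dimensional Lie algebra. In \cite{LB} Le Bruyn showed that these varieties are singled out by smoothness, commutative as well as noncommutative. In this paper we ask how little smoothness is needed for such a conclusion.

Let $Q$ be a finite quiver on vertices $1,\dots,k$, with loops and multiple arrows allowed. Its double $\bar Q$ has an extra arrow $a^*$ opposite to each arrow $a$. The oriented cycles of $\bar Q$, taken up to rotation, are a basis of the \emph{necklace Lie algebra} $\mathfrak N_Q$. Write $e_i$ for the vertex idempotents of the path algebra $\C\bar Q$. The \emph{deformed preprojective algebra} \cite{CBH} with parameter $\lambda\in\C^k$ is
\[
\Pi_\lambda=\frac{\C\bar Q}{(m-\sum_i\lambda_ie_i)},\qquad m=\sum_{a\in Q}[a,a^*].
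\]
Its representations of dimension vector $\alpha\neq0$ form an affine scheme $\rep_\alpha\Pi_\lambda$, which we always assume to be nonempty. The group $GL(\alpha)=\prod_i GL_{\alpha_i}$ acts on this scheme. With $n=|\alpha|=\sum_i\alpha_i$, the \emph{trace algebra} and its ring of traces are
\[
\int_\alpha\Pi_\lambda=M_n(\C[\rep_\alpha\Pi_\lambda])^{GL(\alpha)},\qquad
\oint_\alpha\Pi_\lambda=\C[\rep_\alpha\Pi_\lambda]^{GL(\alpha)}.
\]
We write $\iss_\alpha\Pi_\lambda$ for the reduced variety defined by the second ring. Its points $\xi$ correspond to the semisimple representations $M_\xi$, and it is stratified by their representation types. The algebra $\Pi_\lambda$ is \emph{$\alpha$-smooth} in the sense of Procesi \cite{Pr} if and only if the scheme $\rep_\alpha\Pi_\lambda$ is smooth. The \emph{$\alpha$-smooth locus} consists of the $\xi$ such that this scheme is smooth at $M_\xi$.

Let $\Sigma_\lambda$ be the set of dimension vectors of simple representations. An element is \emph{minimal} if it is not a sum of two or more elements of $\Sigma_\lambda$. The main result of \cite{LB} reads as follows.

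\begin{theorem}[L. Le Bruyn]\label{old}
For $\alpha\in\Sigma_\lambda$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is minimal.
\item $\iss_\alpha\Pi_\lambda$ is a coadjoint orbit of $\mathfrak N_Q$.
\item $\iss_\alpha\Pi_\lambda$ is smooth.
\item $\int_\alpha\Pi_\lambda$ is an Azumaya algebra with smooth centre.
\item $\Pi_\lambda$ is $\alpha$-smooth.
\end{enumerate}
\end{theorem}

G.~Bellamy and T.~Schedler \cite{BS} have since found the smooth locus of $\iss_\alpha\Pi_\lambda$ for all $\alpha$, also in the presence of a stability parameter.

Our first result replaces (2) and (3) by conditions on the complex topology alone. A variety $X$ is a \emph{homology manifold} if all groups $H_*(X,X\setminus\{\xi\};\Z)$ are those of a smooth point. Let
\[
E=\{x^2+y^3+z^5=0\}\subset\C^3
\]
be the Kleinian surface of type $E_8$.

\begin{theorem}\label{top}
Let $Q,\lambda,\alpha$ be arbitrary and $X=\iss_\alpha\Pi_\lambda$. The following are equivalent.
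\begin{enumerate}
\item $X\simeq O\times E^r$ as a variety, where $r\geq0$ and $O$ is a product of coadjoint orbits $\iss_\sigma\Pi_\nu$, each with $\sigma$ minimal in $\Sigma_\nu$.
\item $X$ is a homology manifold.
\item $X$ is a topological manifold, or $X\simeq E$.
\item The homeomorphisms of $X$ act transitively on $X$, or $X\simeq E$.
\end{enumerate}
If $Q$ has no subgraph $\tilde E_8$, these conditions hold if and only if $X$ is smooth.
\end{theorem}

A normal surface which is a topological manifold is smooth, by D.~Mumford \cite{Mu}. E.~Brieskorn \cite{Br} showed that this fails in higher dimensions, and theorem~\ref{top} lists all the failures among quiver varieties. The smallest is $\C^2\times E$. It comes from $\tilde E_8$ with a loop at the extending vertex, and its dimension vector lies in $\Sigma_0$. One cannot replace $\Z$ by $\Q$: all Kleinian surfaces and the nilpotent cones of the $\mathfrak{sl}_n$ are rationally smooth quiver varieties \cite{BoM}. We do not classify the rationally smooth ones.

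Our second result replaces (4) and (5) by finite global dimension. We call an algebra of finite global dimension \emph{regular}.

\begin{theorem}\label{hom}
Let $Q,\lambda,\alpha$ be arbitrary. The localization of $\int_\alpha\Pi_\lambda$ at $\xi\in\iss_\alpha\Pi_\lambda$ is regular if and only if one of the following holds.
\begin{enumerate}
\item $\xi$ lies in the $\alpha$-smooth locus.
\item $\alpha\in\Sigma_\lambda$ and the stratum of $\xi$ has codimension two.
\item $M_\xi=S\oplus S$, where $S$ is simple of isotropic dimension vector.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
$\int_\alpha\Pi_\lambda$ is regular if and only if $\Pi_\lambda$ is $\alpha$-smooth, or $\alpha\in\Sigma_\lambda$ and all strata have codimension at most two, or $\alpha=2\sigma$ for a minimal isotropic $\sigma\in\Sigma_\lambda$.
\end{corollary}

The closest earlier result concerns free algebras. The trace ring of $l\geq2$ generic $n\times n$ matrices, $n\geq 2$, is regular just for $(l,n)=(2,2),(3,2),(2,3)$, by Le Bruyn, Procesi and M.~Van den Bergh \cite{LBP1,LBV}. There the representation schemes are affine spaces. Ours are usually singular, and we do not assume that they are reduced.

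The local tools are collected in \S\ref{s:local}. The two theorems are then proved independently, in \S\ref{s:top} and \S\ref{s:hom}, as follows.
\[
\left.\begin{array}{rl}
\text{generic singularities}&\ref{generic}\\
\text{one fourfold}&\ref{fourfold}\\
\text{the lattice }E_8&\ref{subtract}
\end{array}\right\}\Rightarrow\ref{top}
\qquad
\left.\begin{array}{rl}
\text{duality}&\ref{cm},\ \ref{simple}\\
\text{smooth centres}&\ref{cartan}\\
\text{a retraction}&\ref{retract}
\end{array}\right\}\Rightarrow\ref{hom}
\]

\section{Local quivers}\label{s:local}

An arrow $a$ starts at $s(a)$ and ends at $t(a)$. Let
\[
q(\alpha)=\sum_i\alpha_i^2-\sum_{a\in Q}\alpha_{s(a)}\alpha_{t(a)},\qquad p(\alpha)=1-q(\alpha),
\]
and let $(-,-)$ be the symmetric bilinear form with $(\alpha,\alpha)=2q(\alpha)$. The coordinate vectors are $\eps_i$. A vector is \emph{isotropic} if $p=1$. The positive roots are the dimension vectors of the indecomposable representations of $Q$, see \cite{Kac}.

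We call $0\neq\alpha\in\N^k$ \emph{fundamental} if it has connected support and $(\alpha,\eps_i)\leq0$ for all $i$. Then $p(\alpha)\geq1$. In case of equality the support is extended Dynkin (possibly the one-loop quiver) and $\alpha$ is a multiple of its minimal imaginary root $\delta$. Otherwise we have the following observation, which goes back to V.~Kac.

\begin{lemma}\label{cut}
If $\alpha$ is fundamental, $p(\alpha)>1$ and $0<\beta<\alpha$, then $(\beta,\alpha-\beta)<0$.
\end{lemma}

\begin{proof}
Restrict to the support of $\alpha$ and put $u_i=\beta_i/\alpha_i$. Then
\[
-(\beta,\alpha-\beta)=\sum_{a\in Q}\alpha_{s(a)}\alpha_{t(a)}(u_{s(a)}-u_{t(a)})^2-\sum_i(\alpha,\eps_i)\alpha_iu_i(1-u_i).
\]
Both contributions are nonnegative. If the first vanishes, all $u_i$ equal some $0<u<1$, and the second is $-u(1-u)(\alpha,\alpha)>0$.
\end{proof}

A point $\xi$ has \emph{type} $\tau=(n_1,\beta_1;\dots;n_u,\beta_u)$ if $M_\xi$ is the sum of distinct simples of dimension vectors $\beta_j$ with multiplicities $n_j$. We use the following results. The first three are due to W.~Crawley-Boevey and the last to Bellamy and Schedler.

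\begin{itemize}
\item[(A)] \cite[Thms. 1.2, 1.3, 4.4, 5.6]{CB1}, \cite{CB3}. The monoid $\N\Sigma_\lambda$ is generated by the positive roots $\beta$ with $\lambda\cdot\beta=0$. A nonzero $\alpha\in\N\Sigma_\lambda$ lies in $\Sigma_\lambda$ if and only if $(\beta,\beta')\leq-2$ whenever $\alpha=\beta+\beta'$ with $\beta,\beta'\in\N\Sigma_\lambda$ nonzero. In that case $\rep_\alpha\Pi_\lambda$ is a reduced and irreducible complete intersection of codimension $\dim GL(\alpha)-1$ in $\rep_\alpha\bar Q$, and $\iss_\alpha\Pi_\lambda$ is normal of dimension $2p(\alpha)$. All strata have even dimension.

\item[(B)] \cite[Thm. 1.1, Prop. 1.2]{CB2}. Every $\alpha\in\N\Sigma_\lambda$ has a \emph{canonical decomposition} $\sum_j n_j\sigma_j$, with distinct $\sigma_j\in\Sigma_\lambda$, which is refined by all other decompositions into elements of $\Sigma_\lambda$. Moreover $\iss_\alpha\Pi_\lambda\simeq\prod_jS^{n_j}\iss_{\sigma_j}\Pi_\lambda$, and this variety is irreducible. Isotropic elements of $\Sigma_\lambda$ are indivisible. If $\sigma\in\Sigma_\lambda$ and $p(\sigma)>1$, all positive multiples of $\sigma$ lie in $\Sigma_\lambda$. Hence $n_j=1$ when $p(\sigma_j)>1$.

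\item[(C)] \cite[Lemmas 2.2, 5.2, 7.2]{CB1}. Let $i$ be a loop-free vertex and $\alpha\in\Sigma_\lambda$. If $\lambda_i=0$ and $\alpha\neq\eps_i$, then $(\alpha,\eps_i)\leq0$. If $\lambda_i\neq0$, then $\alpha'=\alpha-(\alpha,\eps_i)\eps_i$ lies in $\Sigma_{\lambda'}$ for a suitable $\lambda'$, and $\iss_\alpha\Pi_\lambda\simeq\iss_{\alpha'}\Pi_{\lambda'}$.

\item[(D)] \cite[Thm. 1.15]{BS}. The variety $\iss_\alpha\Pi_\lambda$ is smooth at $\xi$ if and only if the simple summands of $M_\xi$ give the canonical decomposition and those with $p>0$ have multiplicity one.
\end{itemize}

A \emph{setting} $(\Gamma,\gamma)$ is a quiver with a dimension vector having no zero entry. We put
\[
X(\Gamma,\gamma)=\iss_\gamma\Pi_0(\Gamma),\qquad
A(\Gamma,\gamma)=\int_\gamma\Pi_0(\Gamma),\qquad
R(\Gamma,\gamma)=\oint_\gamma\Pi_0(\Gamma).
\]
The variety is a cone and both rings are graded, with arrows in degree one. The ring $R$ is generated by traces of cycles, and $A$ is a finite $R$-module spanned by paths \cite{Pr,LBP2}.

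A loop at a vertex with $\gamma_i=1$ does not occur in the equations. Deleting it removes a factor $\C^2$ from $X$ and two central polynomial variables from $A$ and $R$. To \emph{prune} a setting is to delete all such loops. By (A), pruning does not change which vectors $\leq\gamma$ lie in $\Sigma_0$.

The \emph{local setting} $(\Gamma_\tau,\alpha_\tau)$ of a type $\tau$ has vertices $1,\dots,u$, with $p(\beta_i)$ loops at $i$ and $-(\beta_i,\beta_j)$ arrows between $i\neq j$, and $\alpha_\tau=(n_1,\dots,n_u)$. The next result is proved in \cite[\S4]{CB3} for the quotient varieties, see also \cite[Thm. 4.1]{LB}. We recall the argument because we need it for schemes.

\begin{theorem}[W. Crawley-Boevey]\label{slice}
Let $\xi\in\iss_\alpha\Pi_\lambda$ have type $\tau$.
\begin{enumerate}
\item The analytic germs $(\iss_\alpha\Pi_\lambda,\xi)$ and $(X(\Gamma_\tau,\alpha_\tau),0)$ are isomorphic, and corresponding semisimple representations have isomorphic automorphism groups.
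\item $\rep_\alpha\Pi_\lambda$ is smooth at $M_\xi$ if and only if $\rep_{\alpha_\tau}\Pi_0(\Gamma_\tau)$ is smooth at $0$.
\item The completions of $\int_\alpha\Pi_\lambda$ at $\xi$ and of $A(\Gamma_\tau,\alpha_\tau)$ at $0$ are Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=GL(\alpha)$ act on $W=\rep_\alpha\bar Q$ with moment map $\mu$, and let $H=GL(\alpha_\tau)$ be the stabilizer of $x=M_\xi$. As in \cite[\S4]{CB3} there are $H$-stable decompositions $\mathfrak g=\mathfrak h\oplus\mathfrak l$ and $W=\mathfrak gx\oplus N\oplus C$. Here $\mathfrak gx$ and $C$ are isotropic and dual to each other, and $N=(\mathfrak gx\oplus C)^\perp$ is the symplectic $H$-module $\rep_{\alpha_\tau}\bar\Gamma_\tau$. For $y\in N$ and $c\in C$,
\[
\mu(x+y+c)-\lambda=(\mu_N(y),F(y,c))\in\mathfrak h^*\oplus\mathfrak l^*,
\]
with $\partial F/\partial c$ invertible at $0$. The maps $G\times^H(N\oplus C)\to W$ and $F^{-1}(0)\to N$ are \'etale at the base points. They pull back the schemes $\mu^{-1}(\lambda)$ and $\mu_N^{-1}(0)$ to $G\times^HS$ and $S$, where $S$ is defined by $\mu_N=F=0$.

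By Luna's fundamental lemma \cite{Lu} both maps are, near the base points, base changes of \'etale maps between the quotients. This persists on invariant closed subschemes, giving (1) and (2). It also identifies the completions of $\int_\alpha\Pi_\lambda$ and $M_n(\C[\mu_N^{-1}(0)])^H$. As an $H$-module, $\C^n=\bigoplus_j(\C^{n_j})^{\oplus|\beta_j|}$, and (3) follows.
\end{proof}

In particular, $\alpha\in\Sigma_\lambda$ if and only if $\alpha_\tau\in\Sigma_0(\Gamma_\tau)$. The global dimensions of $A=A(\Gamma,\gamma)$ and of its completion both equal the projective dimension of the degree zero part $A_0$. Hence $\int_\alpha\Pi_\lambda$ is regular at $\xi$ if and only if $A(\Gamma_\tau,\alpha_\tau)$ is regular.

\section{Topological singularities}\label{s:top}

We start with the mildest singular points. Reductions of this kind occur in \cite{CB3,LB}, and a classification of all minimal degenerations by Bellamy and Schedler is announced in \cite{LS}.

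\begin{lemma}\label{generic}
Let $\alpha\in\Sigma_\lambda$ be nonminimal, and choose a nonsimple $M_\xi$ with $\dim\End M_\xi$ as small as possible. If $\iss_\alpha\Pi_\lambda$ is a homology manifold, the pruned local setting at $\xi$ is $(\tilde E_8,\delta)$.
\end{lemma}

\begin{proof}
Let $(\Gamma,\gamma)$ be the local setting, so $\gamma\in\Sigma_0$ and $|\gamma|\geq2$. By theorem~\ref{slice} and scaling, every nonsimple point of $X(\Gamma,\gamma)$ has an endomorphism ring of dimension at least $\sum\gamma_i^2$. Suppose that $S$ is a simple $\Pi_0(\Gamma)$-module of dimension $d<\gamma$ on which some arrow is nonzero. Adding the trivial representation of dimension $\gamma-d$ gives an endomorphism ring of dimension $1+\sum(\gamma_i-d_i)^2$. This forces $d=\eps_i$ with $\gamma_i=1$. So after pruning, $\Gamma$ has no loops, and no $d\in\Sigma_0$ satisfies $d<\gamma$ and $|d|\geq2$.

By (A) we have $(\gamma,\eps_i)=(\gamma-\eps_i,\eps_i)+2\leq0$, so $q(\gamma)\leq0$. Take a minimal nonzero $d\leq\gamma$ with $q(d)\leq0$. Its support is connected and $|d|\geq2$. For $i$ in the support, $q(d-\eps_i)\geq1$ gives $(d,\eps_i)\leq q(d)$, whence $2q(d)\leq|d|q(d)$. If $q(d)<0$, then $d=(1,1)$ on two vertices joined by $l\geq3$ arrows. If $q(d)=0$, then $d$ is fundamental, so it is the root $\delta$ of an extended Dynkin subquiver. In both cases $d\in\Sigma_0$, so $d=\gamma$.

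The cone $X=X(\Gamma,\gamma)$ is a homology manifold by the K\"unneth formula. Thus $X\setminus0$ has the homology of a sphere of dimension $2\dim X-1$. In the first case $X$ consists of the traceless $l\times l$ matrices of rank at most one. Then $X\setminus0$ is a $\C^*$-bundle over a flag variety with $b_2=2$, so $H^2(X\setminus0;\Q)\neq0$, a contradiction. In the second case $X=\C^2/K$ with $K\subset SL_2$ finite and nontrivial. The group $H_1(X\setminus0)=K^{ab}$ vanishes only in type $\tilde E_8$.
\end{proof}

Let $D$ be the diagram $E_8$, with chain $1,3,4,5,6,7,8$ and with $2$ joined to $4$. Its root lattice $L=\Z^D$ is even, unimodular and positive definite. The fundamental weights at the vertices $8$ and $1$ are
\[
\theta=(2,3,4,6,5,4,3,2),\qquad\omega=(4,5,7,10,8,6,4,2),
\]
of norms $2$ and $4$. One reads off from the inverse Cartan matrix that dominant elements of $L$ lie in $\N^D$, and that
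\begin{equation}\label{dom}
\text{every dominant element of $L$ other than $0$ and $\theta$ is $\geq\omega$.}
\end{equation}
Joining a new vertex $\infty$ to the vertex $8$ gives $\tilde E_8$, with $\delta=\eps_\infty+\theta$ and variety $E$. Now join $\infty$ to the vertex $1$ instead, and let $X_4$ be the variety of the setting with $\gamma=\eps_\infty+\omega$. Note that $\gamma\perp L$. Hence $\gamma\in\Sigma_0$ by (A), and $X_4$ has dimension four. (Quiver varieties of this dimension are classified in \cite{LS}.) Away from the origin $X_4$ has only $E_8$ singularities, so lemma~\ref{generic} does not exclude it.

\begin{proposition}\label{fourfold}
$X_4$ is not a homology manifold.
\end{proposition}

\begin{proof}
In a semisimple representation, the summand supported at $\infty$ has dimension $\gamma-\nu$ with $\nu\in L$, $\nu\leq\omega$, and $\nu$ dominant by (C). The other summands are vertex simples, since $D$ is Dynkin. By \eqref{dom} there are three strata: the simple locus, a surface $S$ with $\nu=\theta$, and the origin. The pruned local setting along $S$ is $(\tilde E_8,\delta)$.

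Let $\pi:Y\to X_4$ be H.~Nakajima's resolution, the quiver variety of type $E_8$ with $\mathbf v=\omega$ and $\mathbf w=\eps_1$. Put $F=\pi^{-1}(0)$. We use these properties.
\begin{itemize}
\item $\pi$ is an isomorphism over the simple locus. Near a point of $S$ it is the product of $\C^2$ with the minimal resolution of $E$ \cite[\S3.3]{N3}.
\item $F\subset Y$ is a homotopy equivalence \cite[\S5]{N1}, and $H_*(Y;\Z)$ is free and vanishes in odd degrees \cite[\S7.3]{N3}.
\item The rank of $H_4(F)$ is the dimension of the zero weight space of the simple $\mathfrak e_8$-module of highest weight $\omega$ \cite[Thm. 10.2]{N2}.
\end{itemize}
That module has dimension $3875$ and its nonzero weights come in opposite pairs. So $H_4(Y)$ has odd rank.

From now on take coefficients in $\mathbb F_2$. We claim that the intersection form on $H_4(Y)$ is alternating. Let $\mathcal V_i$ be the tautological bundles, with $\mathcal V_\infty$ trivial. As $Y$ is a symplectic reduction by a free action, its tangent bundle has class $P+P^*$ in K-theory, where
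\[
P=\sum_a\Hom(\mathcal V_{s(a)},\mathcal V_{t(a)})-\sum_{i\in D}\End\mathcal V_i
\]
and $a$ runs over the undoubled quiver. Modulo $2$, the coefficient of $c_1(\mathcal V_i)$ in $c_1(P)$ is the sum of the $\gamma_j$ over the neighbours $j$ of $i$. For $i\in D$ this sum is $2\gamma_i$. So $c_1(P)=0$ modulo $2$, and the total Stiefel--Whitney class $w(Y)=c(P)^2$ has no terms of degrees $1$ to $4$. The Wu class $v_4$ therefore vanishes, which proves the claim.

Since $H^3(Y)=0$, the group $H^3(Y\setminus F)$ is the kernel of the map
\[
H_4(Y)\simeq H^4(Y,Y\setminus F)\longrightarrow H^4(Y)
\]
given by the intersection form. It is the radical of an alternating form on a space of odd dimension. Hence $\dim H^3(Y\setminus F)$ is odd.

Suppose that $X_4$ is a homology manifold. Then $U=X_4\setminus0$ has the cohomology of a $7$-sphere. Over $U$ the only nonzero higher direct image of $\mathbb F_2$ is $R^2\pi_*\mathbb F_2$, a local system of rank $8$ on $S$. Its monodromy permutes the exceptional curves by automorphisms of the diagram $E_8$, so it is trivial. The Leray spectral sequence gives an exact sequence
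\[
0=H^3(U)\to H^3(Y\setminus F)\to H^1(S)^{\oplus8}\to H^4(U)=0.
\]
So $\dim H^3(Y\setminus F)$ is even, a contradiction.
\end{proof}

The next lemma will produce $X_4$ as a slice whenever an $E_8$ singularity does not split off as a factor.

\begin{lemma}\label{subtract}
Let $\alpha\in\Sigma_\lambda$ be fundamental with $p(\alpha)>1$. Let $D\subset Q$ be a full subquiver of type $E_8$ such that $\lambda_i=(\alpha,\eps_i)=0$ for $i\in D$. If $\alpha\geq\omega$, then $\alpha-\omega\in\Sigma_\lambda$.
\end{lemma}

\begin{proof}
As $L$ is unimodular, $\Z^k=L\oplus L^\perp$. Write $x=x'+x''$ accordingly. The projection $x\mapsto x''$ preserves both $\N^k$ and $\N\Sigma_\lambda$. Indeed, it kills the $\eps_i$ with $i\in D$, which lie in both monoids. If $\sigma$ is any other coordinate vector or element of $\Sigma_\lambda$, then $(\sigma,\eps_i)\leq0$ for $i\in D$, by (C) in the latter case. So $-\sigma'$ is dominant and $\sigma''\in\sigma+\N^D$.

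Put $\eta=\alpha-\omega\neq0$ and let $\eta=x+y$ with $x,y\in\N^k$ nonzero. If $x''=0$, then $(x,y)=-(x,\omega)-(x,x)\leq-2$, and likewise if $y''=0$. Suppose that $x''$ and $y''$ are nonzero. We have $x''+y''=\alpha$ and $x'+y'=-\omega\notin2L$, so
\[
4(x',y')=(\omega,\omega)-(x'-y',x'-y')<4.
\]
Thus $(x',y')\leq0$ and $(x,y)\leq(x'',y'')$. The right hand side is negative by lemma~\ref{cut}. If $x,y\in\N\Sigma_\lambda$, it is at most $-2$ by (A).

If the general representation of $Q$ of dimension $\eta$ were a direct sum of representations of dimensions $x$ and $y$, a dimension count would give $(x,y)\geq0$. So $\eta$ is a root. Since $\lambda\cdot\eta=0$ it lies in $\N\Sigma_\lambda$, and then in $\Sigma_\lambda$ by (A).
\end{proof}

\begin{proof}[Proof of theorem~\ref{top}]
$(2)\Rightarrow(1)$: We use induction on $\dim X$. Every factor in (B) is a homology manifold. For $l\geq2$, the $l$-th symmetric power of a surface has points with germ $\C^{2l-2}\times\C^2/\pm1$, so such factors do not occur. We may therefore assume that $\alpha\in\Sigma_\lambda$ and $p(\alpha)\geq1$. Using (C) to make $|\alpha|$ as small as possible, and restricting to the support, we may also assume that $\alpha$ is fundamental and has no zero entry. If $\alpha$ is minimal we are done.

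Otherwise, lemma~\ref{generic} provides $\beta_1,\dots,\beta_8\in\Sigma_\lambda$, orthogonal to $\alpha$, whose Gram matrix is the Cartan matrix of $E_8$. They belong to the vertices of dimension $>1$ in the local setting. Observe that the root lattice of a connected Dynkin diagram is indecomposable. So if it contains the unimodular lattice $E_8$, it equals that lattice.

If $p(\alpha)=1$, then $Q$ is extended Dynkin and $\alpha=\delta$. Applied to $\Z^k/\Z\delta$, the observation shows that $Q=\tilde E_8$ and that $\delta$ and the $\beta_j$ span $\Z^k$. Hence $\lambda=0$ and $X\simeq E$.

Let $p(\alpha)>1$. Since $\alpha$ is fundamental, the $\beta_j$ are supported on the proper full subquiver of vertices $i$ with $(\alpha,\eps_i)=0$. They all lie in one connected component $D$ of it. For $i\in D$,
\begin{equation}\label{nbr}
(\alpha|_D,\eps_i)=-\sum_{j\notin D}(\eps_j,\eps_i)\alpha_j\geq0,
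\end{equation}
and the inequality is strict for some $i$. By Vinberg's criterion $D$ is Dynkin. So $D$ has type $E_8$, the $\beta_j$ span $\Z^D$, and $\lambda$ vanishes on $D$. By \eqref{nbr} and \eqref{dom}, either $\alpha|_D\geq\omega$ or $\alpha|_D=\theta$.

In the first case lemma~\ref{subtract} gives a simple representation of dimension $\alpha-\omega$. Add the trivial representation of dimension $\omega$. Since $-(\alpha-\omega,\eps_i)=(\omega,\eps_i)$ for $i\in D$, the pruned local setting at this point is that of $X_4$. This contradicts proposition~\ref{fourfold}.

So $\alpha|_D=\theta$. By \eqref{nbr}, a single arrow $b$ connects $D$ to the rest of $Q$, and it joins the vertex $8$ to a vertex $v$ with $\alpha_v=1$. Thus $D$ and $b$ form a subgraph $\tilde E_8$. Summing the traces of the relations over $D$ shows that $b$ contributes zero to the relation at $v$. Hence
\[
\rep_\alpha\Pi_\lambda=\rep_{\alpha-\theta}\Pi_\lambda\times\rep_\delta\Pi_0(\tilde E_8).
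\]
The quotient of the second factor by $GL(\theta)$ is $E$, and the group $GL_1$ at $v$ acts trivially on it. So $X\simeq\iss_{\alpha-\theta}\Pi_\lambda\times E$ and induction applies. Each factor $E$ came from a subgraph $\tilde E_8$, which also proves the last assertion of the theorem.

$(1)\Rightarrow(3)$: The surface $E$ is the open cone over the Poincar\'e homology sphere $P$. By the theorem of R.~Edwards and J.~Cannon \cite{Ca}, the double suspension of $P$ is a $5$-sphere. Its open subset $\R\times E$ is therefore a manifold, and by induction so is $\R\times E^r$. This settles the case $\dim O>0$.

If $r\geq2$, then $E^r$ is the open cone over the join $J$ of $r$ copies of $P$. This join is covered by open sets $P\times E^{r-1}$, so it is a closed manifold. It is a simply connected homology sphere of dimension $4r-1\geq7$, hence a sphere by the topological Poincar\'e theorem \cite{Ne}. So $E^r$ is homeomorphic to $\R^{4r}$.

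$(3)\Rightarrow(2)$ holds because $P$ is a homology sphere. Finally, $(3)\Leftrightarrow(4)$ holds because $X$ is connected and has smooth points.
\end{proof}

\section{Homological singularities}\label{s:hom}

By \S\ref{s:local} it is enough to decide which graded algebras $A=A(\Gamma,\gamma)$ are regular. We write $R=R(\Gamma,\gamma)$, $X=X(\Gamma,\gamma)$, $n=|\gamma|$ and $m_i=e_im$.

We first treat $\gamma\in\Sigma_0$, using Van den Bergh's criterion \cite{VdB}, see also \cite[\S4.4]{SV}. For a representation $U$ of a connected reductive group $G$ and a real cocharacter $\nu$ of a maximal torus, put $h_U(\nu)=\sum_\beta\max(\langle\nu,\beta\rangle,0)$. The sum runs over the weights of $U$, with multiplicities. Let $2\rho$ be the sum of the positive roots. For self-dual representations the criterion takes the following form.

\begin{theorem}[M. Van den Bergh]\label{vdb}
Let $W\simeq W^*$ contain a point with closed orbit and finite stabilizer, and let $U\simeq U^*$. Suppose that $\langle\nu,\chi+2\rho\rangle<h_W(\nu)$ for all highest weights $\chi$ of $U$ and all $\nu\neq0$. Then $(\C[W]\otimes U)^G$ is zero or a maximal Cohen--Macaulay $\C[W]^G$-module.
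\end{theorem}

The inequalities say that $\chi+2\rho$ lies in the interior of the zonotope spanned by the weights of $W$, that is, $\chi$ is strongly critical. The idea of combining such weight bounds with the Koszul complex of a moment map is familiar from \cite{HLS}.

\begin{proposition}\label{cm}
Let $\gamma\in\Sigma_0$ and $d=2p(\gamma)$. Then $A$ is a maximal Cohen--Macaulay $R$-module, and $\Hom_R(A,\omega_R)\simeq A(-d)$ as graded bimodules, where $\omega_R$ is the canonical module.
\end{proposition}

\begin{proof}
Let $G=GL(\gamma)/\C^*$ and $W=\rep_\gamma\bar\Gamma$. Simple representations have closed orbits and trivial stabilizers. Represent $\nu\neq0$ by a real diagonal matrix, and let $w>0$ be the difference between its largest and smallest entries. Let $\beta_s$ be the dimension vector of the sum of its eigenspaces with eigenvalue $>s$. Counting pairs of eigenvalues on opposite sides of $s$, and using (A), gives
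\[
h_W(\nu)-2h_{\mathfrak g}(\nu)=\int_\R-(\beta_s,\gamma-\beta_s)\,ds\geq2w.
\]
Every weight $\chi$ of $U_j=\bigwedge^j\mathfrak g\otimes M_n(\C)$ satisfies $\langle\nu,\chi+2\rho\rangle\leq2h_{\mathfrak g}(\nu)+w$. So theorem~\ref{vdb} applies to all $U_j$.

By (A) the Koszul complex of the moment map resolves $\C[\rep_\gamma\Pi_0]$. Tensoring with $M_n(\C)$ and taking invariants, we get a resolution of $A$ of length $\dim G$ by the modules $(\C[W]\otimes U_j)^G$. Therefore
\[
\operatorname{depth}A\geq(\dim W-\dim G)-\dim G=d=\dim R.
\]
So $A$ is maximal Cohen--Macaulay, and so is its direct summand $R$.

As $R$ is normal, $A$ is reflexive. The complement of the simple locus has codimension at least two. On the simple locus $A$ is Azumaya, so the trace form gives $A\simeq\Hom_R(A,R)$. On the same locus, the top power of the symplectic form is a nowhere vanishing volume form of degree $d$. Hence $\omega_R\simeq R(-d)$.
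\end{proof}

The first step of the next proof follows D.~Kaledin's argument for Koszulity, see \cite[\S5.5]{BM}.

\begin{proposition}\label{simple}
Let $(\Gamma,\gamma)$ be pruned, with $\gamma\in\Sigma_0$ and $|\gamma|\geq2$. Then $A$ is regular if and only if $\Gamma$ is extended Dynkin and $\gamma=\delta$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be extended Dynkin and $\gamma=\delta$. By \cite[Thm. 0.1, \S8]{CBH}, $\Pi_0$ is Morita equivalent to a skew group algebra $\C[x,y]*K$, and the map $\Pi_0\to A$ identifies its centre $\C[x,y]^K$ with $R$. Both algebras are reflexive over $R$, and away from the origin both are Azumaya of degree $|\delta|$. So $A=\Pi_0$, which has global dimension two.

Conversely, assume that $A$ is regular.

\emph{Step 1: $A$ is quadratic.} Let $P_\bullet$ be the minimal graded projective resolution of the left module $A_0$. It is finite. By proposition~\ref{cm}, the complex
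\[
\Hom_R(P_\bullet,\omega_R)\simeq\Hom_A(P_\bullet,A)(-d)
\]
computes $\Ext_R^*(A_0,\omega_R)$. By local duality this is $A_0$, placed in cohomological degree $d$ and internal degree $0$. The complex is bounded and minimal. It is therefore the minimal resolution of the right module $A_0$, with the dual of $P_j$ in position $d-j$.

A generator of $P_j$ has degree $l\geq j$. The dual generator has degree $d-l\geq d-j$. So $l=j$. The cases $j=1,2$ say that $A$ is generated over $A_0$ in degree one, with relations of degree two.

\emph{Step 2: the quadratic relations.} Let $W'\subset\rep_\gamma\bar\Gamma$ be the subspace on which all loops are traceless. The scalar parts of the loops do not occur in the equations. So $A$ is a polynomial ring in the traces of the loops over the algebra $A'$ of equivariant maps on $W'\cap\rep_\gamma\Pi_0$. Being a quotient of $A$ by elements of degree one, $A'$ is quadratic. Since the setting is pruned, the paths of length at most two are linearly independent as maps on $W'$. Thus $A'=\C\bar\Gamma/(I)$ for a space $I$ of combinations of paths of length two.

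The equivariant maps of degree two whose entries lie in the ideal of the moment map are spanned by the $m_i$ and the $\tr(m_j)e_i$. So $I=\bigoplus_ie_iIe_i$. Modulo $m_i$, an element $f\in e_iIe_i$ satisfies on $W'$ an identity
\[
f=\sum_jc_j\tr(m_j)e_i=\sum_{a\in\Gamma}(c_{t(a)}-c_{s(a)})\tr(aa^*)e_i.
\]
Compare the terms which are bilinear in $a$ and $a^*$. If $c_{t(a)}\neq c_{s(a)}$, then $a$ joins $i$ to another vertex, and the cycle $aa^*$ or $a^*a$ at $i$ takes only scalar values. This forces $\gamma_i=1$.

Hence $e_iIe_i=\C m_i$ if $\gamma_i\geq2$. If $\gamma_i=1$, then $c$ is constant on each connected component $C$ of $\Gamma\setminus\{i\}$. In that case $e_iIe_i$ is spanned by the elements $m_{i,C}=-\sum_{j\in C}\tr(m_j)e_i$, where $m_{i,C}$ is the part of $m_i$ coming from the arrows between $i$ and $C$.

\emph{Step 3: no vertex of dimension one disconnects $\Gamma$.} Otherwise $\Gamma=\Gamma_1\cup\Gamma_2$, where the subquivers share only a vertex $i$ with $\gamma_i=1$ and each has further vertices. By Step 2, $I$ is spanned by relations involving one side only. So $A'$ is the free product over $A_0$ of the subalgebras generated by $\bar\Gamma_1$ and $\bar\Gamma_2$.

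Take a simple representation of dimension $\gamma$. For every vertex $j$, some cycle at $i$ through $j$ is nonzero on it. Cutting such cycles at their visits to $i$, we find cycles $c_1$ in $\bar\Gamma_1$ and $c_2$ in $\bar\Gamma_2$, based at $i$ and of positive length, which are nonzero in $A$. The same holds in $A'$, as we may make the loops of the simple representation traceless. In the free product $c_1c_2\neq c_2c_1$. But $e_iA'e_i$ is commutative because $\gamma_i=1$, a contradiction.

It follows that $A'=\Pi_0(\Gamma)$. This algebra is then finite over its centre, so its simple modules have bounded dimension. By (B), $p(\gamma)\leq1$. By (A), $\gamma$ is fundamental. So $\Gamma$ is extended Dynkin and the indivisible vector $\gamma$ equals $\delta$.
\end{proof}

For $\gamma\notin\Sigma_0$ the representation scheme need not be a complete intersection. Two lemmas take the place of duality.

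\begin{lemma}\label{cartan}
Let $(\Gamma,\gamma)$ be pruned. If $A$ is regular and the variety $X$ is smooth, then $\Gamma$ has no arrows.
\end{lemma}

\begin{proof}
Apply (D) at the origin. It shows that $\Gamma$ has no loops and that the canonical decomposition of $\gamma$ consists of coordinate vectors. So $X$ is a point and $A$ is finite dimensional. The sum of the $\eps_i$ over a cycle of the underlying graph, including a double edge, would lie in $\Sigma_0$ by (A). This is excluded by (B), so $\Gamma$ is a forest.

For an arrow $a$, summing the $\tr(m_j)$ over one side of $a$ shows that $\tr(aa^*)=0$ in $R$. Thus $A$ agrees with $\Pi_0$ in degrees $\leq1$ and is a quotient of $\Pi_0$ in degree two. If $v_i>0$ arrows of $\Gamma$ meet the vertex $i$, then $\dim e_iA_2e_i\leq v_i-1$.

Let $H(t)$ be the matrix of Hilbert series of the $e_iAe_j$. Its entries are polynomials. The finite graded resolutions of the simple modules give an inverse over $\Z[t]$, so $\det H(t)=1$. On the other hand, the coefficient of $t^2$ in $\det H(t)$ is
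\[
\sum_i\dim e_iA_2e_i-\#\{\text{arrows of }\Gamma\}.
\]
An isolated vertex contributes $0$. A tree on $l\geq2$ vertices contributes at most $(2(l-1)-l)-(l-1)=-1$. So all vertices are isolated.
\end{proof}

The proof of the next lemma contains a scheme-theoretic form of \cite[Lemma 2.3]{CB2}, a result attributed there to A.~Maffei.

\begin{lemma}\label{retract}
Assume that $\Gamma$ is disconnected, or that $(\gamma,\eps_i)>0$ for some $i$. If $A$ is regular, then $X$ is smooth.
\end{lemma}

\begin{proof}
Let $B$ be a finitely generated connected graded commutative algebra, with algebra maps $B\to A''\to B$ composing to the identity. Then $\Ext_B^*(\C,\C)$ is a direct summand of $\Ext_{A''}^*(\C,\C)$. So if $A''$ is regular, its retract $B$ is a polynomial ring.

If $\Gamma=\Gamma_1\sqcup\Gamma_2$, write $A^{(j)}$ and $R^{(j)}$ for the rings of the two parts. Then $A=(A^{(1)}\otimes R^{(2)})\times(R^{(1)}\otimes A^{(2)})$. The factors have retracts $R^{(2)}$ and $R^{(1)}$, so $R=R^{(1)}\otimes R^{(2)}$ is a polynomial ring.

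Now let $(\gamma,\eps_i)>0$, so that $i$ is loop-free. Let $S_i$ be the vertex simple and $R^-=\oint_{\gamma-\eps_i}\Pi_0$. The map $M\mapsto M\oplus S_i$ induces $r:R\to R^-$. The value of an equivariant map at $M\oplus S_i$ commutes with the scalings of $S_i$, so it is block diagonal. Taking the block at $S_i$ extends $r$ to an algebra map $A\to R^-$. It suffices to prove that $r$ is an isomorphism.

Put $v=\gamma_i$. Collect the arrows of $\bar\Gamma$ at $i$, with suitable signs, into maps $\phi:\C^v\to\C^w$ and $\psi:\C^w\to\C^v$. The hypothesis says that $w<2v$. The relation at $i$ is $\psi\phi=0$, and the other relations involve $\phi,\psi$ only through $T=\phi\psi$. By the fundamental theorems of invariant theory for $GL_v$,
\[
\bigl(\C[\phi,\psi]/(\psi\phi)\bigr)^{GL_v}=B_v:=\C[T]/(T^2,\ \tr T,\ \text{minors of size }v+1).
\]
The ring $R$ arises from $B_v$ by adjoining the other arrows, imposing the other relations and taking invariants. The ring $R^-$ arises in the same way from $B_{v-1}$. So we need only show that the $v\times v$ minors of $T$ vanish in $B_v$, and we may assume that $v\leq w$.

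Over $B_v[z]$ the matrix $1+zT$ has determinant $1$ and inverse $1-zT$. By Jacobi's identity, each of its $v\times v$ minors is, up to sign, a minor of $1-zT$ of size $w-v$. It therefore has degree at most $w-v<v$ in $z$. Its coefficient of $z^v$, the corresponding minor of $T$, is zero.
\end{proof}

\begin{theorem}\label{list}
For a pruned setting, $A(\Gamma,\gamma)$ is regular if and only if
\begin{enumerate}
\item $\Gamma$ has no arrows, or
\item $\Gamma$ is extended Dynkin without loops and $\gamma=\delta$, or
\item $\Gamma$ is the one-loop quiver and $\gamma=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the algebra is semisimple, and case (2) is in proposition~\ref{simple}. In case (3), let $x,y$ be the traceless parts of the loops $a,a^*$. They commute in $A$, so $x^2$, $y^2$ and $xy=\frac12(xy+yx)$ are scalar matrices. A word of even length in $x,y$ equals half its trace, and a word of odd length has trace zero. So $A$ is a commutative algebra generated by $x$, $y$, $\tr a$ and $\tr a^*$. Its Krull dimension is $\dim S^2\C^2=4$, so it is a polynomial ring.

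Conversely, let $A$ be regular. If $\Gamma$ is disconnected or some $(\gamma,\eps_i)>0$, lemmas~\ref{retract} and~\ref{cartan} give (1). So let $\gamma$ be fundamental. Then $|\gamma|\geq2$, as the setting is pruned. If $\gamma\in\Sigma_0$, proposition~\ref{simple} gives (2). Assume that $\gamma\notin\Sigma_0$, and note that the algebras of all local settings of $X$ are regular.

Suppose that $p(\gamma)>1$, and take the local setting at a smooth point of $X$. By lemma~\ref{cartan} it has no arrows between distinct vertices, and loops only at vertices of dimension one. By lemma~\ref{cut} it has a single vertex. So $\gamma=l\sigma$ with $\sigma\in\Sigma_0$ and $p(\sigma)>1$. The vertex has loops, so $l=1$, contrary to $\gamma\notin\Sigma_0$.

Hence $\Gamma$ is extended Dynkin and $\gamma=l\delta$ with $l\geq2$. Take the sum of a general simple representation of dimension $\delta$ and the trivial representation of dimension $(l-1)\delta$. Its local setting is the disjoint union of a one-loop vertex and $(\Gamma,(l-1)\delta)$. By the disconnected case, no arrows remain after pruning. So $\Gamma$ is the one-loop quiver and $l=2$.
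\end{proof}

\begin{proof}[Proof of theorem~\ref{hom}]
Apply theorem~\ref{list} to the pruned local setting at $\xi$. We check that the three cases match.

The scheme $\rep_{\alpha_\tau}\Pi_0(\Gamma_\tau)$ is defined by quadratic forms. It is smooth at $0$ exactly when these forms vanish identically, which is case (1). In case (2) we have $\alpha_\tau\in\Sigma_0$, so $\alpha\in\Sigma_\lambda$. For $\alpha\in\Sigma_\lambda$, the strata of codimension two are exactly those whose pruned local setting is as in (2), by \cite[Thm. 1.20]{BS}. Case (3) says that $\tau=(2,\sigma)$ with $p(\sigma)=1$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor}]
There are finitely many types, so $\int_\alpha\Pi_\lambda$ is regular if and only if all its localizations are. For $\alpha\in\Sigma_\lambda$, the pruned local setting of a nonsimple point has arrows by (A), and case (3) cannot occur by (B). So the condition is that all strata have codimension at most two.

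If $\alpha\notin\Sigma_\lambda$ and $\Pi_\lambda$ is not $\alpha$-smooth, regularity requires $\alpha=2\sigma$ with $\sigma\in\Sigma_\lambda$ isotropic. For such $\alpha$ the local model at a point of type $(2,\sigma)$ is $S^2\C^2$. So the general point has type $(1,\sigma;1,\sigma)$ and the canonical decomposition is $\sigma+\sigma$. If $\sigma$ is minimal, only these two types occur, and they fall under cases (3) and (1). If it is not, add a simple and a nonsimple semisimple representation, both of dimension $\sigma$. The pruned local setting of the sum has arrows and more than one vertex. As $\alpha\notin\Sigma_\lambda$, none of the three cases applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G. Bellamy and T. Schedler, {\it Symplectic resolutions of quiver varieties}, Selecta Math. 27 (2021), {\tt arXiv:1602.00164}

\bibitem{BM} R. Bezrukavnikov and I. Mirkovi\'c, {\it Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013) 835--919

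\bibitem{BLB} R. Bocklandt and L. Le Bruyn, {\it Necklace Lie algebras and noncommutative symplectic geometry}, Math. Z. 240 (2002) 141--167

\bibitem{BoM} W. Borho and R. MacPherson, {\it Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983) 23--74

\bibitem{Br} E. Brieskorn, {\it Examples of singular normal complex spaces which are topological manifolds}, Proc. Nat. Acad. Sci. USA 55 (1966) 1395--1397

\bibitem{Ca} J. Cannon, {\it Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. 110 (1979) 83--112

\bibitem{CB1} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001) 257--293

\bibitem{CB2} W. Crawley-Boevey, {\it Decomposition of Marsden-Weinstein reductions for representations of quivers}, Compositio Math. 130 (2002) 225--239

\bibitem{CB3} W. Crawley-Boevey, {\it Normality of Marsden-Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003) 55--79

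\bibitem{CBH} W. Crawley-Boevey and M. Holland, {\it Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998) 605--635

\bibitem{Gi} V. Ginzburg, {\it Non-commutative symplectic geometry, quiver varieties, and operads}, Math. Res. Lett. 8 (2001) 377--400

\bibitem{HLS} D. Halpern-Leistner and S. Sam, {\it Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020) 735--773

\bibitem{Kac} V. Kac, {\it Infinite root systems, representations of graphs and invariant theory}, I, Invent. Math. 56 (1980) 57--92; II, J. Algebra 78 (1982) 141--162

\bibitem{LB} L. Le Bruyn, {\it Noncommutative smoothness and coadjoint orbits}, J. Algebra 258 (2002) 60--70, {\tt arXiv:math/0107028}

\bibitem{LBP1} L. Le Bruyn and C. Procesi, {\it \'Etale local structure of matrix invariants and concomitants}, Lecture Notes in Math. 1271 (1987) 143--175

\bibitem{LBP2} L. Le Bruyn and C. Procesi, {\it Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990) 585--598

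\bibitem{LBV} L. Le Bruyn and M. Van den Bergh, {\it Regularity of trace rings of generic matrices}, J. Algebra 117 (1988) 19--29

\bibitem{LS} S. Lewis and P. Shlykov, {\it Nakajima quiver varieties in dimension four}, {\tt arXiv:2510.15160} (2025)

\bibitem{Lu} D. Luna, {\it Slices \'etales}, Bull. Soc. Math. France M\'em. 33 (1973) 81--105

\bibitem{Mu} D. Mumford, {\it The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961) 5--22

\bibitem{N1} H. Nakajima, {\it Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras}, Duke Math. J. 76 (1994) 365--416

\bibitem{N2} H. Nakajima, {\it Quiver varieties and Kac-Moody algebras}, Duke Math. J. 91 (1998) 515--560

\bibitem{N3} H. Nakajima, {\it Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001) 145--238

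\bibitem{Ne} M. H. A. Newman, {\it The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966) 555--571

\bibitem{Pr} C. Procesi, {\it A formal inverse to the Cayley-Hamilton theorem}, J. Algebra 107 (1987) 63--74

\bibitem{SV} \v S. \v Spenko and M. Van den Bergh, {\it Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017) 3--67, {\tt arXiv:1502.05240}

\bibitem{VdB} M. Van den Bergh, {\it Cohen-Macaulayness of modules of covariants}, Invent. Math. 106 (1991) 389--409

\end{thebibliography}
\end{document}
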